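\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CID}{C_{\mathtt{ID}}}
\newcommand{\CQ}{C_{\mathtt{Q}}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{Strong Converse for Identification via Quantum Channels with Positive Quantum Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An error reduction theorem is derived for the identification of classical messages via memoryless quantum channels. If the two error probabilities of a code sum to $1-e^{-o(n)}$, then there is a code of the same doubly exponential rate that has vanishing errors and uses $o(n)$ additional noiseless qubits. It follows that, for every channel with positive quantum capacity, the identification capacity does not depend on the error probabilities and is a H\"older continuous function of the channel. For an arbitrary channel, the threshold of the exponential strong converse is shown to equal the capacity with a noiseless side channel of vanishing rate. The proof combines auxiliary output states with the counting of $M$-types, and it requires no formula for the capacity.
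\end{abstract}

\section{Introduction}

A receiver who only has to test whether one particular message was sent can be served by codes of doubly exponential size. This was discovered by Ahlswede and Dueck \cite{AD}. For classical memoryless channels, Han and Verd\'u proved the strong converse: the optimal rate is the same for all positive error probabilities $\ep,\delta$ with $\ep+\delta<1$ \cite{HV92,HV93}. Their method replaces each encoder by an $M$-type and then counts the $M$-types. Watanabe \cite{Wat} refined the method by truncating the channel against an auxiliary output distribution that is common to all messages. The truncated parts of different messages can then be compared with one another, which led to the identification capacity of general classical channels.

Identification via quantum channels was introduced by L\"ober \cite{Lob}; a survey is given in \cite{Win13}. The strong converse was proved for classical-quantum channels by Ahlswede and Winter \cite{AW}, and for noiseless quantum channels and hybrid memories by Winter (see \cite{Win04,Win13}). When the input is quantum, the counting argument meets an obstacle, since a net of the input states already has doubly exponential size. Upper bounds were obtained by quantum soft covering \cite{APW} and by geometric methods \cite{YBD,Sin1}. Recently, Singh \cite{Sin2} proved that the entanglement-assisted capacity $C_E$ is a strong converse bound. Together with the codes of Hayden and Winter \cite{HW}, this settles the low-noise channels, which are those having a $C_E$-achieving input with positive coherent information. It was also shown in \cite{Sin2} that the bound is not tight in general.

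Each of these strong converses is obtained by matching an explicit upper bound with an explicit code. For a general quantum channel, however, not even a regularized formula for the identification capacity is known, and it has been open whether the optimal rate depends on the error probabilities. The purpose of this paper is to prove that it does not, whenever the quantum capacity is positive.

For transmission codes, exponential strong converses were recently established by Cheng and Tomamichel \cite{CT} and by Beigi and Tomamichel \cite{BT}. The latter work approximates the projector onto the image of the Stinespring isometry by a polynomial of low degree, a technique related to the approximate ground space projectors of \cite{AKLV}. We borrow this tool. The code conversions of \cite{BT} concern codes of singly exponential size, however, and they do not apply to identification.

Our argument carries the idea of \cite{Wat} to quantum inputs by changing the alphabet on which the $M$-types are formed. We use a net of inputs whose size is controlled by the best identification code with \emph{small} errors. We show that every output is dominated, up to a small truncation error, by an auxiliary state built from an $M$-type on this net. The messages of an arbitrary code thus fall into few classes, each with a common auxiliary state. To bound the size of a class, we reveal a small random fraction of the environment to the receiver, and we superpose many messages with the help of a small noiseless register.

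The outcome is a finite block-length bound on the size of unreliable codes in terms of the size of reliable ones (Theorem \ref{thm:main}). From it, we characterize the threshold of the exponential strong converse for every channel (Theorem \ref{thm:every}). For channels with positive quantum capacity, we then derive the strong converse (Theorem \ref{thm:strong}) and the continuity of the capacity (Theorem \ref{thm:cont}).

\paragraph*{Notation}
All Hilbert spaces are finite dimensional, and $|A|$ is the dimension of $A$. Logarithms are natural, and $\log\log N$ is read as $0$ for $N\le2$. A test is an operator $X$ with $0\le X\le I$. The maximally mixed state is $\pi$, and $\id_m$ is the noiseless channel of dimension $m$. We write $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1$ for the fidelity, $D(\cdot\|\cdot)$ for the relative entropy, $H$ for the Shannon entropy, $h$ for the binary entropy, and $\|\cdot\|_\diamond$ for the diamond norm. A norm without subscript is the vector norm or the operator norm. Identity operators on the remaining systems are omitted.

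\section{Problem Formulation of Identification via Quantum Channels}

Let $\Phi$ be a quantum channel. An $(N,\ep,\delta)$-ID code for $\Phi$ is a family $\{(\rho_i,D_i)\}_{i=1}^N$ of input states and tests such that
\[
\tr\Phi(\rho_i)D_i\ge1-\ep,\qquad \tr\Phi(\rho_i)D_j\le\delta\quad(i\ne j).
\]
The inputs may be mixed and entangled, and the tests need not be jointly measurable. For $\ep+\delta<1$, let $N^\star(\ep,\delta|\Phi)$ be the largest size of such a code. For $0<\eta\le1$, let
\[
N^\dagger(\eta|\Phi):=\max_{\ep+\delta\le1-\eta}N^\star(\ep,\delta|\Phi).
\]
The outputs of a code counted by $N^\dagger(\eta|\Phi)$ are $2\eta$-separated in the trace norm. Comparing volumes gives $N^\dagger(\eta|\Phi)\le(1+1/\eta)^{b^2}$, where $b$ is the output dimension.

From now on, $W$ is a channel from $A$ to $B$ with $|A|,|B|\ge2$, and $\CQ(W)$ is its quantum capacity.

\begin{definition}
For $\ep,\delta>0$ with $\ep+\delta<1$, let
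\begin{align*}
\CID(\ep,\delta|W)&:=\liminf_{n\to\infty}\frac1n\log\log N^\star(\ep,\delta|W^{\otimes n}),\\
\CID^+(\ep,\delta|W)&:=\lim_{q\downarrow0}\liminf_{n\to\infty}\frac1n\log\log N^\star\big(\ep,\delta\big|W^{\otimes n}\otimes\id_{\lfloor e^{qn}\rfloor}\big),\\
\CID^\dagger(W)&:=\lim_{u\downarrow0}\liminf_{n\to\infty}\frac1n\log\log N^\dagger(e^{-un}|W^{\otimes n}).
\end{align*}
The ID capacity is $\CID(W):=\inf_{\ep,\delta>0}\CID(\ep,\delta|W)$. The optimistic versions of these quantities, in which $\liminf$ is replaced by $\limsup$, are marked with a bar.
\end{definition}

The quantity $\CID^\dagger(W)$ is the threshold above which $\ep+\delta$ is forced exponentially close to $1$. Clearly,
\begin{align}\label{eq:order}
\CID(W)\le\CID(\ep,\delta|W)\le\CID^\dagger(W)\le2\log|B|.
\end{align}

\section{Fidelity, Polynomials, and Error Correction}

This section collects the known facts that we use; see \cite{Wa} for background. By Uhlmann's theorem, if $\phi$ purifies $\rho$ and the purifying space is at least as large as the space of $\rho$, then $\sigma$ has a purification $a$ in the same space with $\langle\phi|a\rangle=F(\rho,\sigma)$. By the Powers--St{\o}rmer inequality,
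\begin{align}\label{eq:PS}
\min_{X:\,\text{test}}\big[\tr\rho(I-X)+\tr\sigma X\big]=1-\tfrac12\|\rho-\sigma\|_1\le\tr\sqrt\rho\sqrt\sigma\le F(\rho,\sigma).
\end{align}
Averaging over the $|S|^2$ Weyl operators of a system $S$ shows that every bipartite state satisfies
\begin{align}\label{eq:twirl}
\beta_{SS'}\le|S|^2\,\pi_S\otimes\beta_{S'}.
\end{align}

\begin{lemma}[\cite{BCWZ,dW}]\label{lem:poly}
There is an absolute constant $c_0$ with the following property. For every $n$ and $0<\zeta\le1/2$, there is a real multilinear polynomial $p$ of degree at most $c_0\sqrt{n\log(1/\zeta)}$ such that $|p(x)|\le1$ and $|p(x)-\mathbf 1[x=0]|\le\zeta$ for all $x\in\{0,1\}^n$.
\end{lemma}

The next lemma is essentially contained in \cite{KW}. We recall the argument because we need uniformity in the channel.

\begin{lemma}\label{lem:qec}
If $\CQ(W)>0$, then there are $c>0$ and a neighborhood of $W$ such that the following holds. For every $W'$ in the neighborhood and all large $n$, the channel $W'^{\otimes n}$ with suitable encoding and decoding approximates $\id_{\lfloor e^{cn}\rfloor}$ within $e^{-cn}$ in the diamond norm.
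\end{lemma}
\begin{proof}
For some $\beta>0$, there are quantum codes of positive rate on $r$ qubits that correct $\beta r$ errors, for all large $r$ \cite{CS}. Choose $t>0$ with $2t^\beta<1$. A fixed block code turns $W$ into a qubit channel $\id_2+\Delta$ with $\|\Delta\|_\diamond<t$, and this strict inequality persists in a neighborhood of $W$. Concatenate the two codes and expand $(\id_2+\Delta)^{\otimes r}$. The terms with between $1$ and $\beta r$ factors $\Delta$ vanish after decoding. The terms with more factors have total norm at most $(2t^\beta)^r$.
\end{proof}

\section{Main Result: Error Reduction for Identification via Quantum Channels}

Our first task is to find an alphabet on which $M$-types can be counted. We start with a lemma that extracts an ID code from a large family of states. It rests on a variational choice of an auxiliary state, in the spirit of the low-entropy decompositions of measures in \cite{Aus,Eld}.

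\begin{lemma}\label{lem:select}
Let $\omega_1,\ldots,\omega_N$, $N\ge2$, be states in dimension $b\ge2$. There are a state $Q$ and a distribution $\nu$ on $\{1,\ldots,N\}$ with $\max_j\nu_j\le N^{-1/2}$ that have the following property. Suppose that $x>0$, that $\nu(\cG)\ge1/2$, and that each $j\in\cG$ has a test $D_j$ with $\tr(\omega_j-Q)D_j>x$. Then there is $\cG'\subseteq\cG$ such that $\tr(\omega_i-Q)D_j\le x$ for all distinct $i,j\in\cG'$, and
\[
\log N\le2x^{-2}\log b\,\log(4|\cG'|).
\]
\end{lemma}
\begin{proof}
Put $c=\log N/(2\log b)$. Let $Q$ maximize the upper semicontinuous function $Z(Q)=\sum_j\exp(c\tr\omega_j\log Q)$, and let $\nu_j=\exp(c\tr\omega_j\log Q)/Z(Q)$. Since $Z(Q)\ge Z(\pi)=\sqrt N$ and $\log Q\le0$, we have $\nu_j\le N^{-1/2}$.

Take any $\nu'\ll\nu$, and put $\omega'=\sum_j\nu'_j\omega_j$. By the choice of $Q$ and Jensen's inequality,
\[
\log Z(Q)\ge\log Z(\omega')\ge H(\nu')+c\tr\omega'\log\omega'.
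\]
Hence
\[
D(\nu'\|\nu)=-H(\nu')-c\tr\omega'\log Q+\log Z(Q)\ge cD(\omega'\|Q).
\]
For $j\in\cG$, let $\Omega_j=\{i:\tr(\omega_i-Q)D_j>x\}$, and apply this bound to $\nu'=\nu(\cdot|\Omega_j)$. Pinsker's inequality gives $\nu(\Omega_j)\le e^{-2cx^2}$.

Let $\cG'$ be a largest subset of $\cG$ such that $i\notin\Omega_j$ for all distinct $i,j\in\cG'$. Draw $|\cG'|+1$ indices $j_1,j_2,\ldots$ independently from $\nu(\cdot|\cG)$. For $r\ne s$, the event $j_r\in\Omega_{j_s}$ has probability at most $2e^{-2cx^2}$. At least one of these events always occurs, because $j\in\Omega_j$ and $\cG'$ is largest. Thus $1\le2(|\cG'|+1)^2e^{-2cx^2}$, which gives $cx^2\le\log(4|\cG'|)$.
\end{proof}

\begin{lemma}\label{lem:net}
Let $\Phi$ have output dimension $b\ge2$, let $0<\delta<1/2$, and put $\alpha=\delta^2/128$. There is a set $\cS$ of input states with
\begin{align}\label{eq:net}
\log|\cS|\le4\delta^{-2}\log b\,\log\big(4N^\star(\delta,\delta|\Phi)\big)
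\end{align}
such that $\max_{s\in\cS}F(\Phi(\rho),\Phi(s))\ge\alpha$ for every input $\rho$.
\end{lemma}
\begin{proof}
It suffices to prove \eqref{eq:net} for every finite set of inputs whose outputs $\omega_1,\ldots,\omega_N$ have pairwise fidelity less than $\alpha$. Indeed, a largest such set then has the required property.

If $N<\alpha^{-2}$, then \eqref{eq:net} holds because $2\log(128/\delta^2)\le4\delta^{-2}\log2\log4$. Otherwise, take $Q$ and $\nu$ from Lemma \ref{lem:select}. By the Cauchy--Schwarz inequality and \eqref{eq:PS},
\[
\sum_j\nu_j\tr\sqrt{\omega_j}\sqrt Q\le\Big\|\sum_j\nu_j\sqrt{\omega_j}\Big\|_2\le\sqrt{\alpha+N^{-1/2}}\le\frac\delta8.
\]
By Markov's inequality and \eqref{eq:PS}, there is $\cG$ with $\nu(\cG)\ge1/2$ such that each $j\in\cG$ has a test with $\tr\omega_j(I-D_j)+\tr QD_j\le\delta/4$. Lemma \ref{lem:select} with $x=3\delta/4$ now yields a $(|\cG'|,\delta,\delta)$-ID code, and \eqref{eq:net} follows.
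\end{proof}

The set $\cS$ is a very coarse net, since an output is only guaranteed a small overlap with one of its points. Nevertheless, for product channels, the $M$-types on $\cS$ dominate all outputs. This is our counterpart of the soft covering lemma with an auxiliary output distribution in \cite{Wat}.

Consider $\Phi=\Phi_1\otimes\cdots\otimes\Phi_n\otimes\id_C$. Each $\Phi_i$ has output dimension at most $d$ and may be trivial, the system $C$ is arbitrary, and the total output dimension is $b\ge2$. For $0<\delta<1/2$ and $0<\theta\le1$, put
\begin{align}\label{eq:par}
\alpha=\frac{\delta^2}{128},\quad\zeta=\frac{\alpha\theta}2,\quad M=\lceil\zeta^{-2}\rceil,\quad k=\big\lfloor c_0\sqrt{n\log(1/\zeta)}\big\rfloor,\quad\lambda=\frac{d^k}\alpha\bigg(\sum_{i\le k}\binom ni\bigg)^{1/2}.
\end{align}
None of these parameters depends on $C$. For an input state $\sigma$, define the auxiliary output state
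\[
Q_\sigma:=\bE_S\big[\pi_S\otimes\tr_S\Phi(\sigma)\big],
\]
where $S$ is uniform among the subsets of $\{1,\ldots,n\}$ of size at most $k$.

\begin{lemma}\label{lem:cover}
There is a set $\Sigma$ of input states with
\begin{align}\label{eq:count}
\log|\Sigma|\le4M\delta^{-2}\log b\,\log\big(4N^\star(\delta,\delta|\Phi)\big)
\end{align}
such that every input $\rho$ has some $\sigma\in\Sigma$ satisfying
\begin{align}\label{eq:dom}
\sqrt{\tr\Phi(\rho)X}\le\lambda\sqrt{\tr Q_\sigma X}+\theta\quad\text{for all tests }X.
\end{align}
\end{lemma}
\begin{proof}
Take $\cS$ from Lemma \ref{lem:net}, and let $\Sigma$ consist of the averages of $M$ elements of $\cS$. Then $|\Sigma|\le|\cS|^M$, which gives \eqref{eq:count}.

Let $P_i$ be the projector onto the image of a Stinespring isometry of $\Phi_i$, and let $\Pi=P_1\cdots P_n$. We work on the output, the environment, and a reference system at least as large as both the input and the output. Every unit vector in the range of $\Pi$ purifies an output of $\Phi$. Conversely, $\Phi(\rho)$ has a purification $\psi$ in this range. Let $\cA$ be the compact set of all purifications of the states $\Phi(s)$, $s\in\cS$.

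For any vector $r$ with $\Pi r\ne0$, apply Lemma \ref{lem:net} and Uhlmann's theorem to $\Pi r/\|\Pi r\|$. This gives
\[
\max_{a\in\cA}\operatorname{Re}\langle r|\Pi a\rangle\ge\alpha\|\Pi r\|\ge\operatorname{Re}\langle r|\alpha\psi\rangle,
\]
and the same is trivially true when $\Pi r=0$. By the separation theorem, $\alpha\psi$ lies in the convex hull of $\Pi\cA$. In other words, $\alpha\psi=\Pi\,\bE[a]$ for a random element $a$ of $\cA$. We now sample as in Maurey's empirical method \cite{Pis}. The average of $M$ independent copies of $a$ has mean square deviation at most $1/M$. Hence there are $a_1,\ldots,a_M\in\cA$ whose average $\bar a$ satisfies $\|\bar a-\bE[a]\|\le\zeta$. Let $a_i$ purify $\Phi(s_i)$, and put $\sigma=M^{-1}\sum_is_i$.

Next, following \cite{BT}, we substitute the commuting projectors $I-P_i$ into the polynomial of Lemma \ref{lem:poly}. Its Fourier expansion gives
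\[
\tilde\Pi=\sum_{|S|\le k}\hat p_SZ_S,\qquad Z_S=\prod_{i\in S}(2P_i-I).
\]
Here $\|\tilde\Pi-\Pi\|\le\zeta$, and $\sum_S\hat p_S^2\le1$ by Parseval's identity. Therefore
\begin{align}\label{eq:approx}
\|\psi-\alpha^{-1}\tilde\Pi\bar a\|\le2\zeta/\alpha=\theta.
\end{align}
The unitary $Z_S$ does not change the marginal on the systems outside $S$. By \eqref{eq:twirl}, the output marginal of $Z_Sa_i$ is thus at most $d^{2k}\pi_S\otimes\tr_S\Phi(s_i)$. Convexity and the Cauchy--Schwarz inequality give
\[
\|X^{1/2}\tilde\Pi\bar a\|^2\le\frac1M\sum_{i=1}^M\sum_{|S|\le k}\|X^{1/2}Z_Sa_i\|^2\le\alpha^2\lambda^2\tr Q_\sigma X.
\]
Together with \eqref{eq:approx}, this proves \eqref{eq:dom}.
\end{proof}

It remains to bound the number of messages that share an auxiliary state. Fix a Stinespring isometry $V:A\to B\otimes E$ of $W$ with $|E|=|A||B|$. Let $P_i$ be the projector $VV^\dagger$ on $B_iE_i$, and write $\Pi_T=\prod_{i\in T}P_i$. The next lemma shows that reliable codes also control the vectors obtained by applying tests to one fixed vector. The superposition in its proof is inspired by the use of a noiseless side channel in \cite{HW}.

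\begin{lemma}\label{lem:local}
Let $\Psi$ be a unit vector on $B^nE^n$ and a reference system, let $T\subseteq\{1,\ldots,n\}$, and let $0<\kappa\le1$. Suppose that $O_1,\ldots,O_N$ are tests on $B^n$ such that the vectors $v_j=\Pi_{T^c}O_j\Psi$ have pairwise distance at least $\kappa$. Take the parameters \eqref{eq:par} with $d=|B|$, $\theta=\kappa^2/16$, and any $0<\delta<1/2$, and put
\[
L=\lceil\lambda^2/\theta^2\rceil,\qquad\Phi_T=W^{\otimes T^c}\otimes\id_{B_T\otimes\mathbb C^L}.
\]
Then $\log N\le2\log(2|\Sigma|)$, where $\Sigma$ is the set given by Lemma \ref{lem:cover} for $\Phi_T$.
\end{lemma}
\begin{proof}
For $\mathbf j\in\{1,\ldots,N\}^L$, let
\[
\phi_{\mathbf j}=\frac1{\sqrt L}\sum_{l=1}^L|l\rangle\otimes v_{j_l}.
\]
This vector has norm at most $1$ and lies in the range of $\Pi_{T^c}$. Hence its marginal on $\mathbb C^L\otimes B^n$ is an output of $\Phi_T$ multiplied by a number in $[0,1]$. By Lemma \ref{lem:cover}, there are one state $Q$ and a set $\cT$ of at least $N^L/|\Sigma|$ tuples such that
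\begin{align}\label{eq:Y}
\|Y\phi_{\mathbf j}\|\le\lambda\sqrt{\tr QY^\dagger Y}+\theta
\end{align}
for all $\mathbf j\in\cT$ and all contractions $Y:\mathbb C^L\otimes B^n\to B^n$.

Let $\mathbf J$ be uniform on $\cT$, and define
\[
\Delta_l=O_{J_l}-\bE[O_{J_l}|J_{<l}],\qquad\bar v_l=\bE[v_{J_l}|J_{<l}],\qquad Y=\frac1{\sqrt L}\sum_{l=1}^L\langle l|\otimes\Delta_l.
\]
Since $\|\Delta_l\|\le1$, the operator $Y$ is a contraction. Since the $\Delta_l$ are martingale differences,
\[
\bE[Y^\dagger Y]=\frac1L\sum_l|l\rangle\langle l|\otimes\bE[\Delta_l^2]\le\frac IL.
\]
Also, $\langle\Psi|\Delta_lv_{J_l}\rangle=\langle\Pi_{T^c}\Delta_l\Psi|v_{J_l}\rangle=\langle v_{J_l}-\bar v_l|v_{J_l}\rangle$. Taking expectations and using \eqref{eq:Y}, we obtain
\[
\frac1L\sum_l\bE\|v_{J_l}-\bar v_l\|^2=\bE\langle\Psi|Y\phi_{\mathbf J}\rangle\le\frac\lambda{\sqrt L}+\theta\le\frac{\kappa^2}8.
\]
Guess $J_l$ from $J_{<l}$ by choosing the $v_j$ nearest to $\bar v_l$. The guess can fail only if $\|v_{J_l}-\bar v_l\|\ge\kappa/2$. Its failure probability, averaged over $l$, is therefore at most $1/2$. By Fano's inequality,
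\[
L\log N-\log|\Sigma|\le\sum_lH(J_l|J_{<l})\le L\log2+\frac L2\log N,
\]
which implies the claim.
\end{proof}

To connect the last two lemmas, we use a channel that occasionally hands the environment to the receiver. For $0<\gamma\le1/4$, define channels with output space $B\oplus(B\otimes E)$ by
\[
\Gamma(\beta)=(1-\gamma)\tr_E\beta\oplus\gamma\beta,\qquad W_\gamma(\rho)=\Gamma(V\rho V^\dagger).
\]
The channel $W_\gamma^{\otimes n}$ can be simulated as follows. The sender draws a set $T$ containing each index independently with probability $\gamma$. She sends $T$ and $A_T$ noiselessly, and she sends the other inputs through $W$. If $|T|>2\gamma n$, which has probability at most $e^{-\gamma n/3}$, she sends a failure symbol instead and the receiver rejects. Thus
\begin{align}\label{eq:sim}
N^\star(\ep,\delta|W_\gamma^{\otimes n})\le N^\star(\ep+e^{-\gamma n/3},\delta|W^{\otimes n}\otimes\id_{m_\gamma}),\qquad m_\gamma=1+\big\lfloor e^{nh(2\gamma)}|A|^{2\gamma n}\big\rfloor.
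\end{align}
The same holds when a noiseless channel is added on both sides.

\begin{theorem}\label{thm:main}
There is $u_0>0$, depending only on $|A|$ and $|B|$, such that the following holds for every channel $W$ from $A$ to $B$. If $n\ge2$, $(\log n)/n\le u\le u_0$, and $m=\lfloor\exp(u^{1/9}n)\rfloor$, then
\[
\log\log N^\dagger(e^{-un}|W^{\otimes n})\le\log\log N^\star(e^{-un},e^{-un}|W^{\otimes n}\otimes\id_m)+u^{1/9}n.
\]
\end{theorem}
\begin{proof}
Put $\eta=e^{-un}$ and $\gamma=u^{1/4}$. Let $\{(\rho_i,D_i)\}_{i=1}^N$ be an ID code for $W^{\otimes n}$ whose error probabilities sum to at most $1-\eta$. All applications of Lemma \ref{lem:cover} below use $\delta=\eta/2$.

\emph{Classes of messages.} Apply Lemma \ref{lem:cover} to $W_\gamma^{\otimes n}$ with $\theta=\eta/2$, and denote the resulting objects by $\Sigma_1,k_1,\lambda_1$. Assign to each message $i$ a state $\sigma\in\Sigma_1$ satisfying \eqref{eq:dom} for $\rho_i$, and fix the class of messages assigned to one $\sigma$.

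We have $\Gamma(\pi_{BE})\ge\gamma\,\pi_{B\oplus BE}$. Therefore
\begin{align}\label{eq:lift}
Q_\sigma\le\gamma^{-k_1}\Gamma^{\otimes n}(\beta),\qquad\beta=\bE_S\big[\pi_{B_SE_S}\otimes\tr_S\big(V^{\otimes n}\sigma V^{\dagger\otimes n}\big)\big].
\end{align}
Let $\Psi$ purify $\beta$. This vector is common to the whole class.

\emph{Separation within a class.} Let $i\ne j$ belong to the class, and put $O=D_i-D_j$. Then $\|O\|\le1$ and $\tr W^{\otimes n}(\rho_i)O\ge\eta$. The output of $\Gamma^{\otimes n}$ is a direct sum over $T\subseteq\{1,\ldots,n\}$ of blocks $B^nE_T$. On it, consider the test $X=\bigoplus_TO\Pi_TO$. Let $G=\sum_{r=1}^n(I-P_r)$. Since
\[
\sum_T\gamma^{|T|}(1-\gamma)^{n-|T|}\Pi_T=(1-\gamma)^G,
\]
every state $\beta'$ on $B^nE^n$ satisfies
\begin{align}\label{eq:G}
\tr\Gamma^{\otimes n}(\beta')X=\tr\beta'O(1-\gamma)^GO.
\end{align}
Let $\psi$ purify $V^{\otimes n}\rho_iV^{\dagger\otimes n}$. Then $G\psi=0$, and so $(1-\gamma)^G\ge|\psi\rangle\langle\psi|$. By \eqref{eq:G},
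\[
\tr W_\gamma^{\otimes n}(\rho_i)X\ge\langle\psi|O|\psi\rangle^2\ge\eta^2.
\]
Now \eqref{eq:dom} gives $\tr Q_\sigma X\ge\eta^2/(4\lambda_1^2)$. By \eqref{eq:lift} and \eqref{eq:G},
\begin{align}\label{eq:tau}
\langle O\Psi|(1-\gamma)^G|O\Psi\rangle\ge\tau:=\frac{\eta^2\gamma^{k_1}}{4\lambda_1^2}.
\end{align}
Put $\ell=\lceil\gamma^{-1}\log(2/\tau)\rceil$; we check below that $\ell\le n$. On each joint eigenspace of the $P_r$, either $G\ge\ell$, or $\Pi_{T^c}=I$ for some $T$ of size $\ell$. Hence
\[
(1-\gamma)^G\le\frac\tau2I+\sum_{|T|=\ell}\Pi_{T^c}.
\]
Together with \eqref{eq:tau}, this shows that
\begin{align}\label{eq:sep}
\max_{|T|=\ell}\big\|\Pi_{T^c}D_i\Psi-\Pi_{T^c}D_j\Psi\big\|\ge2\kappa,\qquad\kappa^2:=\frac\tau8\binom n\ell^{-1}.
\end{align}

\emph{Counting.} For each $T$ of size $\ell$, choose a maximal $\kappa$-separated subset of the vectors $\Pi_{T^c}D_j\Psi$, where $j$ runs over the class. Label each message by its nearest point in this subset, which is at distance less than $\kappa$. By \eqref{eq:sep}, no two messages of the class have the same labels for all $T$. Let $\Sigma_{2,T},k_2,\lambda_2,L$ be the objects of Lemma \ref{lem:local}; they do not depend on the class. That lemma bounds the number of labels for each $T$, and we obtain
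\begin{align}\label{eq:total}
\log N\le\log|\Sigma_1|+2\sum_{|T|=\ell}\log(2|\Sigma_{2,T}|).
\end{align}

\emph{Evaluation of the parameters.} Put $t=\log(1/u)$. The implied constants below depend only on $|A|$ and $|B|$. Since $un\ge\log n$, constant factors and powers of $n$ are $e^{O(un)}$. Using \eqref{eq:par} and $\sum_{i\le k}\binom ni\le e^{nh(k/n)}$ for $k\le n/2$, we find successively
\begin{align*}
k_1&=O(u^{1/2}n),&\log\lambda_1,\ \log(1/\tau)&=O(u^{1/2}tn),\\
\ell&=O(u^{1/4}tn),&\log\tbinom n\ell,\ \log(1/\kappa)&=O(u^{1/4}t^2n),\\
k_2&=O(u^{1/8}tn),&\log\lambda_2,\ \log L&=O(u^{1/8}t^2n).
\end{align*}
Thus, if $u_0$ is small enough, then $k_1,k_2,\ell\le n/2$, both $m_\gamma$ and $|B|^\ell L$ are at most $m$, and $e^{-\gamma n/3}\le\eta/2$.

Let $N_0=N^\star(\eta,\eta|W^{\otimes n}\otimes\id_m)$. Then $N^\star(\delta,\delta|W_\gamma^{\otimes n})\le N_0$ by \eqref{eq:sim}. Also $N^\star(\delta,\delta|\Phi_T)\le N_0$, since $W^{\otimes n}\otimes\id_m$ simulates $\Phi_T$ exactly. In each application of \eqref{eq:count}, we have $\log b=O(n)$ and $\log M=O(u^{1/4}t^2n)$. Hence \eqref{eq:total} yields
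\[
\log N\le\exp\big(O(u^{1/4}t^2n)\big)\log(4N_0).
\]
The theorem follows by taking logarithms, after decreasing $u_0$ if necessary.
\end{proof}

\begin{remark}
For $u=(\log n)/n$, Theorem \ref{thm:main} reduces both error probabilities to $1/n$. The number of noiseless qubits and the loss in $\log\log N$ are then $O(n^{8/9}(\log n)^{1/9})$. We have not tried to optimize the exponent.
\end{remark}

\begin{remark}
As in \cite{Wat}, it is essential that the auxiliary state is shared by the messages being compared. In \eqref{eq:sep}, the tests $D_i$ and $D_j$ act on the same vector $\Psi$, and this is what allows Lemma \ref{lem:local} to be used. The difference from \cite{Wat} is that the $M$-types count the auxiliary states rather than the encoders.
\end{remark}

\section{Capacity and Strong Converse}

We first treat arbitrary channels. Theorem \ref{thm:main} trades a small side channel for smaller errors, and the following lemma makes the opposite trade.

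\begin{lemma}\label{lem:remove}
Let $\Phi$ have output dimension $b\ge2$, let $0<\eta\le1$, and put $\eta'=\eta/(128m^2)$. Then
\[
\log N^\dagger(\eta|\Phi\otimes\id_m)\le(m/\eta')^2\log b\,\log\big(4N^\dagger(\eta'|\Phi)\big).
\]
\end{lemma}
\begin{proof}
Put $s=16\eta'$. Let $\omega_1,\ldots,\omega_N$ be a largest family of outputs of $\Phi$ that are $s$-separated in the trace norm. We claim that
\begin{align}\label{eq:pack}
\log N\le\tfrac12\eta'^{-2}\log b\,\log\big(4N^\dagger(\eta'|\Phi)\big).
\end{align}
This is clear for $N<4$. Otherwise, take $Q$ and $\nu$ from Lemma \ref{lem:select}. All indices $j$ but at most one satisfy $\|\omega_j-Q\|_1\ge s/2$, and so they have a test with $\tr(\omega_j-Q)D_j\ge s/4$. These indices have $\nu$-measure at least $1/2$. Apply Lemma \ref{lem:select} with $x=s/8$, and replace $D_j$ by $\frac12[D_j+(1-\tr QD_j)I]$. On $\cG'$, the correct message is accepted with probability at least $\frac12+\frac s8$, and any other message with probability at most $\frac12+\frac s{16}$. This proves \eqref{eq:pack}.

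Now consider the $m^2$ unit vectors $y$ of the forms $|a\rangle$, $(|a\rangle+|a'\rangle)/\sqrt2$, and $(|a\rangle+\mathrm i|a'\rangle)/\sqrt2$, where $a<a'$ index a basis of $\mathbb C^m$. For an output $\Omega$ of $\Phi\otimes\id_m$, we can write $\langle y|\Omega|y\rangle=p\,\omega$ with $p\in[0,1]$ and $\omega$ an output of $\Phi$. For each $y$, record $\lfloor p/s\rfloor$ and an $\omega_j$ nearest to $\omega$.

If $\Omega$ and $\Omega'$ have the same records, then $\|\langle y|\Omega-\Omega'|y\rangle\|_1\le3s$ for every $y$. By polarization, each block $\langle a|\Omega-\Omega'|a'\rangle$ has trace norm at most $12s$. Hence $\|\Omega-\Omega'\|_1\le12m^2s<2\eta$. Distinct messages of an ID code counted by $N^\dagger(\eta|\Phi\otimes\id_m)$ therefore have distinct records. The size of the code is at most $(2N/s)^{m^2}$. Since $\log(2/s)$ is also bounded by the right side of \eqref{eq:pack}, the lemma follows.
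\end{proof}

\begin{theorem}\label{thm:every}
For every channel $W$ and all $\ep,\delta>0$ with $\ep+\delta<1$,
\[
\CID^+(\ep,\delta|W)=\CID^\dagger(W),\qquad\bar C^+_{\mathtt{ID}}(\ep,\delta|W)=\bar C^\dagger_{\mathtt{ID}}(W).
\]
\end{theorem}
\begin{proof}
Fix $q>0$. For small $u$ and large $n$, we have $u^{1/9}\le q$ and $e^{-un}\le\min\{\ep,\delta\}$. Dividing the bound of Theorem \ref{thm:main} by $n$, and letting $n\to\infty$, $u\to0$, and $q\to0$ in this order, gives the inequalities ``$\ge$''.

Conversely, apply Lemma \ref{lem:remove} with $\eta=1-\ep-\delta$ and $m=\lfloor e^{qn}\rfloor$. For large $n$, it gives
\[
\log\log N^\star(\ep,\delta|W^{\otimes n}\otimes\id_m)\le\log\log N^\dagger(e^{-3qn}|W^{\otimes n})+7qn.
\]
Letting $n\to\infty$ and then $q\to0$ gives the inequalities ``$\le$''.
\end{proof}

When the quantum capacity is positive, the channel can supply its own side channel.

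\begin{theorem}\label{thm:strong}
Suppose that $\CQ(W)>0$. Then, for all $\ep,\delta>0$ with $\ep+\delta<1$,
\[
\CID(\ep,\delta|W)=\CID(W)=\CID^\dagger(W),\qquad\bar C_{\mathtt{ID}}(\ep,\delta|W)=\bar C_{\mathtt{ID}}(W)=\bar C^\dagger_{\mathtt{ID}}(W).
\]
Moreover, for every $R<\CID(W)$ there is $u>0$ such that $\log\log N^\star(e^{-un},e^{-un}|W^{\otimes n})\ge nR$ for all large $n$.
\end{theorem}
\begin{proof}
Let $c$ be as in Lemma \ref{lem:qec}. Fix $u\le u_0$ so small that $w:=u^{1/9}/c<1$. For large $n$, the side channel in Theorem \ref{thm:main} is simulated by $\lceil wn\rceil$ uses of $W$ with error at most $e^{-cwn}\le e^{-un}$.

Given a large block-length $n'$, put $n=\lfloor(n'-1)/(1+w)\rfloor$. Then $n+\lceil wn\rceil\le n'$ and $2e^{-un}\le e^{-un'/2}$, so that
\[
\log\log N^\star(e^{-un'/2},e^{-un'/2}|W^{\otimes n'})\ge\log\log N^\dagger(e^{-un}|W^{\otimes n})-u^{1/9}n.
\]
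As $n'$ runs over all large integers, so does $n$, and $n/n'\to1/(1+w)$. Therefore
\[
\liminf_{n'\to\infty}\frac1{n'}\log\log N^\star(e^{-un'/2},e^{-un'/2}|W^{\otimes n'})\ge\frac{\CID^\dagger(W)-u^{1/9}}{1+w}.
\]
The same holds with $\limsup$ and $\bar C^\dagger_{\mathtt{ID}}(W)$. Letting $u\to0$ and using \eqref{eq:order} and its optimistic version proves all the claims.
\end{proof}

In particular, let $\CQ(W)>0$. For every $R>\bar C_{\mathtt{ID}}(W)$, there is $u>0$ such that all codes with $\log\log N\ge nR$ satisfy $\ep+\delta>1-e^{-un}$, for all large $n$. For $R>\CID(W)$, the same holds for infinitely many $n$.

\begin{remark}
Every low-noise channel has positive quantum capacity, and Theorem \ref{thm:strong} covers many channels that are not low-noise. For instance, it covers $W'\otimes\id_2$ for an arbitrary channel $W'$. Let $W'$ consist of two qubit erasure channels with erasure probability $4/5$. The mutual information of $W'\otimes\id_2$ is concave in the input, and strictly so because the channel is injective. By covariance, its unique maximizer is the maximally mixed state. This state has coherent information $-\frac15\log2$, so the low-noise result of \cite{Sin2} does not apply.
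\end{remark}

\section{Continuity of the Capacity}

Theorem \ref{thm:main} tolerates codes for which $1-\ep-\delta$ is exponentially small. This leaves enough room to transfer a code from one channel to a nearby channel.

\begin{theorem}\label{thm:cont}
If $\CQ(W)>0$, then there are a neighborhood of $W$ and a constant $K$ such that all channels $W_1,W_2$ in the neighborhood satisfy
\[
|\CID(W_1)-\CID(W_2)|\le K\|W_1-W_2\|_\diamond^{1/18}.
\]
\end{theorem}
\begin{proof}
Take a sufficiently small neighborhood inside that of Lemma \ref{lem:qec}. Let $W_1\ne W_2$ belong to it, and put $\gamma=\|W_1-W_2\|_\diamond^{1/2}$. Let $V$ be the Stinespring isometry of $W_1$, and let $\Phi=(W_1)_\gamma$ be the channel defined before \eqref{eq:sim}.

Define a Hermitian preserving map $\mathcal R$ on the output of $\Phi$ by discarding the off-diagonal blocks and setting
\[
\mathcal R(Y\oplus Z)=Y+\big(W_1+\gamma^{-1}(W_2-W_1)\big)(V^\dagger ZV).
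\]
Then $\mathcal R\circ\Phi=W_2$ and $\|\mathcal R\|_\diamond\le1+\gamma\le e^\gamma$.

Let $\{(\rho_i,D_i)\}$ be an $(N,1/4,1/4)$-ID code for $W_2^{\otimes n}$. The operators
\[
\tfrac12\big[I+e^{-\gamma n}(\mathcal R^\dagger)^{\otimes n}(D_i)\big]
\]
are tests. With the same inputs, they form an ID code for $\Phi^{\otimes n}$ whose error probabilities sum to at most $1-e^{-\gamma n}/4$. Thus $N\le N^\dagger(e^{-2\gamma n}|\Phi^{\otimes n})$ for large $n$.

Apply Theorem \ref{thm:main} to $\Phi$ with $u=2\gamma$, and then apply \eqref{eq:sim}. We obtain codes for $W_1^{\otimes n}\otimes\id_{mm_\gamma}$ with vanishing errors. Both $\log(mm_\gamma)$ and the loss in $\log\log N$ are $O(\gamma^{1/9}n)$. By Lemma \ref{lem:qec}, the side channel can be replaced by $O(\gamma^{1/9}n)$ further uses of $W_1$, with an implied constant that is uniform in the neighborhood. Passing to the limit as in the proof of Theorem \ref{thm:strong}, we get
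\[
\CID(W_2)\le\big(1+O(\gamma^{1/9})\big)\CID(W_1)+O(\gamma^{1/9}).
\]
The claim follows from \eqref{eq:order} and the symmetry between $W_1$ and $W_2$.
\end{proof}

\section{Discussion}

We have shown that the error probabilities of identification codes for memoryless quantum channels can be reduced at a vanishing cost in rate and in noiseless qubits. For channels with positive quantum capacity, this gives the strong converse and the continuity of the identification capacity. The counting of $M$-types, which fails on the set of all quantum inputs, works again on a net whose size is governed by reliable codes.

The method compares codes with codes, and three questions remain outside its reach. First, it does not evaluate $\CID(W)$; it would be interesting to know whether $\CID(W)$ equals the quantum identification capacity of \cite{HW} whenever $\CQ(W)>0$. Second, we have not proved that $\frac1n\log\log N^\star(\ep,\delta|W^{\otimes n})$ converges. Our strong converse states that its lower limit, which defines the capacity as in \cite{Wat}, and its upper limit are each independent of $(\ep,\delta)$. The formulation in \cite{Win13} asks in addition that the two limits coincide. Third, when $\CQ(W)=0$, Theorem \ref{thm:every} identifies the threshold of the exponential strong converse, but we make no claim that reliable codes reach it without the side channel.

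\end{document}
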